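\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bF}{\overline{F}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[The exact growth speed in singularity sets]{The exact growth speed in
singularity sets of random Gibbs measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barral and Seuret bounded by $\exp\sqrt{\alpha\log j}$ the number of
generations after which the $j$-th rescaled copy of a random Gibbs measure
displays its multifractal structure. They assumed a $C^2$ spectrum and a
tolerance on H\"older exponents larger than $n^{-1/8}$. For quasi-Bernoulli
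measures driven by an i.i.d.\ sequence, we find the exact asymptotics of this
growth speed, for all exponents simultaneously and with no smoothness
assumption. The tolerance may approach $\sqrt{\log n/n}$, and this order is
optimal. For a single exponent we reach the threshold of the law of the
iterated logarithm. The main step shows that the pressure of a quasi-additive
function is always twice differentiable.
\end{abstract}

\keywords{Random Gibbs measures; Quasi-Bernoulli measures; Moderate deviations;
Multifractal analysis}

\maketitle

\section{Introduction}

The multifractal formalism describes a measure in the limit of small scales. It
does not say how fine a grid must be for this description to be accurate.
Barral and Seuret \cite{BS1} made the question quantitative by introducing the
growth speed in singularity sets, which they needed in the study of jump
processes in multifractal time. They bounded this speed from above for random
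Gibbs measures. In this paper we compute it.

Fix an integer $b\ge2$, and put $\cA=\{0,\dots,b-1\}$ and
$\mathbb A=\cA^{\mathbb N^*}$. We write $[w]$ for the cylinder of a finite word
$w$, and $t|n$ for the prefix of length $n$ of $t\in\mathbb A$. The
$L^q$-spectrum of a measure $\mu$ on $\mathbb A$ is
$$
\tau(q)=\liminf_{n\to\infty}-\frac1n\log_b\sum_{w\in\cA^n}\mu([w])^q .
$$
For the measures considered here, each $q$ comes with an analyzing measure
$\mu_q$, for which typically $\mu([t|n])\approx b^{-n\tau'(q)}$. Given
tolerances $\ep_n\to0$, the growth speed is the first $p$ such that half of the
mass of $\mu_q$ lies on points satisfying
$$
b^{-n(\tau'(q)+\ep_n)}\le\mu([t|n])\le b^{-n(\tau'(q)-\ep_n)}
\quad\text{for all }n\ge p .
$$

\subsection{Quasi-Bernoulli independent random measures}

The class introduced in \cite{BS1} consists of the random probability measures
$\mu=\mu^{(0)}$ that admit random probability measures $\mu_j$, $\mu^{(j)}$
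$(j\ge1)$ and a constant $C_0$ with the following properties.

\smallskip\noindent
{\bf (P1)} $C_0^{-1}\le\mu([vw])\big/\big(\mu_j([v])\mu^{(j)}([w])\big)\le C_0$
for all $v\in\cA^j$ and all words $w$.

\noindent
{\bf (P2)} $\mu([r])\ge C_0^{-1}$ for all $r\in\cA$.

\noindent
{\bf (P3)} Each copy $\mu^{(j)}$ has the law of $\mu$.

\noindent
{\bf (P4)} The vector $(\mu_j([v]))_{v\in\cA^j}$ is independent of $\mu^{(j)}$.

\smallskip\noindent
In the examples of \cite{BS1}, the last two properties come from the following
structure.

\smallskip\noindent
{\bf (P5)} There is an i.i.d.\ sequence $\omega=(\omega_i)_{i\ge1}$ in a
standard Borel space, the \emph{environment}, such that
$\mu^{(j)}(\omega)=\mu(\omega_{j+1},\omega_{j+2},\dots)$ and
$(\mu_j([v]))_{v\in\cA^j}$ is a function of $\omega_1,\dots,\omega_j$.

\smallskip\noindent
We assume {\bf (P1)}--{\bf (P5)} everywhere except in Theorem~\ref{bare}, which
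gives a weaker bound under exactly the hypotheses of \cite{BS1}.

\subsection{The growth speed of the copies $\mu^{(j)}$}

Let $GS_j(q)$ be the growth speed of $\mu^{(j)}$. Theorem 2 of \cite{BS1}
assumes that $\tau$ is $C^2$ and that $\ep_n\ge n^{-1/8}(\log n)^{1/2+\eta}$. It
states that for each $\alpha>1$, almost surely,
$GS_j(q)\le\exp\sqrt{\alpha\log j}$ for large $j$, locally uniformly in $q$. We
know of no later improvement and of no lower bound. Here are short forms of our
results. We call $(\ep_n)$ \emph{regular} if it tends to $0$ and if, for large
$n$, $\ep_n$ is non-increasing and
$$
\varphi(n):=n\ep_n^2
$$
is non-decreasing.

\medskip\noindent
{\bf Theorem A.} {\em There is a deterministic function $v:\R\to[0,\infty)$ such
that, if $(\ep_n)$ is regular and $\varphi(n)/\log n\to\infty$, then with
probability one, for all $q\in\R$,}
$$
\limsup_{j\to\infty}\frac{\varphi(GS_j(q))}{\log j}=2v(q).
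$$

For $\ep_n=n^{-\gamma}$ with $0<\gamma<1/2$, the extreme values of $GS_j(q)$ are
therefore asymptotic to $(2v(q)\log j)^{1/(1-2\gamma)}$ when $v(q)>0$. For the
tolerance used in \cite{BS1}, the bound $\exp\sqrt{\alpha\log j}$ becomes
$o((\log j)^{4/3})$. The number $v(q)$ is the variance due to the environment
alone.

\medskip\noindent
{\bf Theorem B.} {\em If $\varphi(n)/\log n\to\infty$, then almost surely every
$\mu_q$ is carried by the corresponding singularity set. For every sequence with
$\varphi(n)/\log n\to0$, this fails for some $\mu$. For a single value of $q$,
the threshold is instead a constant multiple of $\log\log n$.}

\medskip
The remark following Theorem 1 of \cite{BS1} attributes the slow decay of $\ep_n$
to two requirements, the control of neighboring cylinders and the uniformity in
$q$. Our results show that the first costs nothing, and that the second replaces
$\log\log n$ by $\log n$ in the worst case.

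\subsection{The method and earlier work}

Property {\bf (P1)} gives no rate of mixing, so spectral methods are not
available. For deterministic quasi-Bernoulli measures, Heurteaux \cite{He} proved
that $\tau$ is differentiable, and Bhouri and Heurteaux \cite{BH} derived
estimates of iterated logarithm type from assumptions on the behavior of $\tau$
near $1$. In the language of quasimorphisms, Carrasco and Rodriguez Hertz
\cite{CR} proved limit theorems with respect to Markov measures, and Cantrell,
Carrasco, Corso and Rodriguez Hertz \cite{CCCR} recently proved that pressure
functions are $C^1$.

We need one more derivative. It comes from Proposition~\ref{sum}: although
correlations may decay very slowly, their contributions at the dyadic scales are
summable. The proof multiplies test functions living at different scales, and was
suggested by the Riesz product proof of Sidon's theorem on lacunary series. The
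passage from summable correlations to a linear variance is Ibragimov's doubling
argument \cite{Ib}. Using replicas to separate the two sources of randomness is a
standard device, see for instance \cite{HS}. For i.i.d.\ sums and Brownian
motion, the models for Theorem A are the laws of Erd\H os--R\'enyi \cite{ER},
Cs\"org\H o--R\'ev\'esz \cite{CsR} and Hanson--Russo \cite{HR}. Mandelbrot
cascades form a different class, for which tolerances
$n^{-1/2}(\log n)^{1/2+\eta}$ were reached in \cite{BS2}.

Section~\ref{defs} gives the definitions and Section~\ref{main} the full
statements. The propositions are proved in Section~\ref{pp} and the theorems in
Section~\ref{pt}.

\section{Definitions, quasi-additive functions}\label{defs}

\subsection{Singularity sets with neighboring cylinders}

For $v,w\in\cA^n$, let $\delta(v,w)$ be the distance between the integers with
$b$-adic expansions $v$ and $w$. Fix integers $N_n\ge0$ with
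$\log(1+N_n)=O(\sqrt n)$. (In the theorems of \cite{BS1}, $N_n$ is constant.) We
call $w\in\cA^n$ a \emph{neighbor} of $t|n$ if $\delta(w,t|n)\le N_n$. For
probability measures $m,m'$ and $\beta\ge0$, let
$$
E^{m}_{\beta,p}=\big\{t:\ |\log_b m([w])+n\beta|\le n\ep_n\text{ for all $n\ge p$
and all neighbors $w$ of $t|n$}\big\},
$$
$$
E^m_\beta=\bigcup_{p\ge1}E^m_{\beta,p},\qquad
GS(m',m,\beta)=\inf\big\{p\ge1:\ m'(E^m_{\beta,p})\ge1/2\big\}.
$$

\subsection{Quasi-additive functions and their Gibbs measures}

Let $(X,\lambda)$ be a standard probability space. A sequence $\Phi$ of
measurable functions $\Phi_n:X^n\to\R$ is \emph{$D$-quasi-additive} if, almost
everywhere,
$$
|\Phi_1|\le D,\qquad |\Phi_{n+k}(xy)-\Phi_n(x)-\Phi_k(y)|\le D .
$$
For an interval $I\subset\mathbb Z$, $\Phi_I$ denotes $\Phi_{|I|}$ applied to the
coordinates in $I$. We often use that a numerical sequence with
$|a_{n+k}-a_n-a_k|\le D$ satisfies $|a_n-n\lim_k a_k/k|\le D$. Define
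$$
\cP(\Phi)=\lim_n\frac1n\log\int e^{\Phi_n}d\lambda^{\otimes n},\qquad
\gamma_n^\Phi=\frac{e^{\Phi_n}\lambda^{\otimes n}}{\int e^{\Phi_n}d\lambda^{\otimes n}} .
$$
The marginal of $\gamma^\Phi_m$ on a subinterval of length $n$ is within a factor
$e^{4D}$ of $\gamma_n^\Phi$. We write $I<I'$ when the interval $I$ lies to the
left of $I'$.

\begin{lemma}\label{gibbs}
There is a stationary probability $\nu$ on $X^{\mathbb Z}$ whose marginal $\nu_I$
on each finite interval $I$ is within a factor $e^{4D}$ of $\gamma_{|I|}^\Phi$.
With $C=e^{14D}$,
\begin{equation}\label{qb}
C^{-1}\,\nu_I\otimes\nu_{I'}\le\nu_{I\cup I'}\le C\,\nu_I\otimes\nu_{I'}
\qquad(I<I').
\end{equation}
\end{lemma}

\begin{proof}
Average the marginals of $\gamma_m^\Phi$ over all subintervals of length $n$.
Along a subsequence of $m$, the densities converge weak-$*$ in
$L^\infty(\lambda^{\otimes n})$ for every $n$. The limits are consistent and
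shift invariant, so they define $\nu$. Since $\gamma^\Phi_{n+k}$ is within a
factor $e^{2D}$ of $\gamma_n^\Phi\otimes\gamma_k^\Phi$, we get \eqref{qb} for
adjacent intervals, hence for all.
\end{proof}

\begin{lemma}\label{max}
If $\Phi$ and $\Psi$ are $D$-quasi-additive, then for some $K=K(D)$,
$$
\gamma_m^\Phi\big(\max_{i\le m}\Psi_i>y\big)\le Ke^{-y}\max_{i\le m}\gamma_i^\Phi(e^{\Psi_i}).
$$
\end{lemma}

\begin{proof}
Let $A_i$ be the event that $i$ is the first index with $\Psi_i>y$. Then
$$
\gamma_m^\Phi(A_i)\le e^{4D}e^{-y}\gamma_i^\Phi(e^{\Psi_i})\,\gamma_i^{\Phi+\Psi}(A_i)
\le e^{12D}e^{-y}\gamma_i^\Phi(e^{\Psi_i})\,\gamma_m^{\Phi+\Psi}(A_i),
$$
and the $A_i$ are disjoint.
\end{proof}

This proof does not use translation invariance, so the lemma also applies in a
frozen environment.

\section{Main results}\label{main}

\subsection{The function $\tau$ and the auxiliary measures}

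For $w\in\cA^n$ put
$$
f_n(w)=-\log_b\mu_n([w]),\qquad Z_n(q)=\sum_{w\in\cA^n}b^{-qf_n(w)},\qquad
\pi_{q,n}(w)=\frac{b^{-qf_n(w)}}{Z_n(q)} .
$$
A superscript $(j)$ means that $\omega$ is replaced by
$(\omega_{j+1},\omega_{j+2},\dots)$. From now on $K$ denotes a large constant
that may change from line to line. It may depend on the model, on a bound $Q$ for
$|q|$ and on parameters fixed in the argument, but not on $j$, $n$ or $\omega$.

Summing {\bf (P1)} over $w\in\cA$ shows that $\mu([v])/\mu_j([v])$ is bounded
above and below. Hence
$$
F^1_n=f_n\qquad\text{and}\qquad F^2_n=-\log_b\pi_{q,n}=qf_n+\log_bZ_n(q)
$$
are $K$-quasi-additive functions of the pairs $(\omega_i,w_i)$, and $\log Z_n(q)$
is a $K$-quasi-additive function of the $\omega_i$. By the law of large numbers
applied to long blocks, almost surely
$\tau(q)=-\lim n^{-1}\E\log_bZ_n(q)$ for all $q$.

As in \cite{BS1}, $\mu_q^{(j)}$ is any weak limit point of probability measures
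that give the cylinders $[w]$, $w\in\cA^n$, masses proportional to
$\mu^{(j)}([w])^q$. Put $m_1^{(j)}=\mu^{(j)}$ and $m_2^{(j)}=\mu_q^{(j)}$. By
quasi-additivity, for $w\in\cA^n$ and $\iota\in\{1,2\}$,
\begin{equation}\label{comp}
K^{-1}\le\frac{\mu_q^{(j)}([w])}{\pi^{(j)}_{q,n}(w)}\le K,\qquad
\big|\log_bm_\iota^{(j)}([w])+(F_n^\iota)^{(j)}(w)\big|\le K .
\end{equation}
In particular, each letter has conditional $\mu_q^{(j)}$-probability between
$K^{-1}$ and $1-K^{-1}$ given the preceding ones.

Theorem~\ref{reg} below allows us to define $\beta_1(q)=\tau'(q)$ and
$\beta_2(q)=q\tau'(q)-\tau(q)$. Dropping the index $\iota$ when possible, we put
$$
\bF_n=F^\iota_n-n\beta_\iota(q),\qquad
M_n(q,\theta)=\sum_{w\in\cA^n}\pi_{q,n}(w)\,e^{\theta\bF_n(w)},
$$
\begin{equation}\label{defv}
v_\iota(q)=\lim_{\theta\to0}\lim_{n\to\infty}\frac1{n\theta^2}
\log\frac{\E M_n(q,\theta)^2}{(\E M_n(q,\theta))^2},\qquad
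\sigma_1^2(q)=-\frac{\tau''(q)}{\log b},\qquad\sigma_2^2(q)=q^2\sigma_1^2(q).
\end{equation}
The two growth speeds studied in \cite{BS1}, and their running maxima, are
$$
GS_j^\iota(q)=GS\big(\mu_q^{(j)},m_\iota^{(j)},\beta_\iota(q)\big),\qquad
G_J^\iota(q)=\max_{j\le J}GS_j^\iota(q).
$$

\subsection{Examples}

The multinomial random measures and the random Riesz products of \cite{BS1}
satisfy {\bf (P5)}, with the weight vectors or the phases as environment. So does
every deterministic quasi-Bernoulli measure of full support, and then
$v_\iota=0$. For the multinomial measure with weights $(W_0,\dots,W_{b-1})$,
$M_n$ is a product of i.i.d.\ factors, and \eqref{defv} gives
$$
v_1(q)=\Var\Big(\sum_rW_r^q\log_bW_r\Big/\sum_rW_r^q\Big).
$$

\subsection{Statements}

All statements hold for $\iota=1$ and $\iota=2$.

\begin{theorem}[{\bf Regularity}]\label{reg}
The function $\tau$ is twice differentiable on $\R$, the limit $v_\iota(q)$ exists
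for every $q$, and both $\tau''$ and $v_\iota$ are locally bounded. Moreover
$q\tau'(q)-\tau(q)>0$ for all $q$.
\end{theorem}

\begin{theorem}[{\bf Uniform bounds}]\label{unif}
For each $Q$ there is $C_Q>0$ with the following property. Suppose that
$\ep_n\le1$ and $n\ep_n^2\ge2C_Q\log n$ for large $n$, and let
$$
\mathcal S_j=\min\{p:\ n\ep_n^2\ge C_Q\log(n+j)\text{ for all }n\ge p\}.
$$
With probability one:
\begin{enumerate}
\item $E^{m_\iota^{(j)}}_{\beta_\iota(q)}$ has full $\mu_q^{(j)}$-measure for all
$j\ge0$ and $|q|\le Q$;
\item for $j$ large enough, $GS_j^\iota(q)\le\mathcal S_j$ for all $|q|\le Q$;
\item for $j$ large enough, all $|q|\le Q$ and all $n\ge\mathcal S_j$, the number
of $w\in\cA^n$ with $|\log_b\mu^{(j)}([w])+n\tau'(q)|\le n\ep_n$ lies between
$b^{n(\beta_2(q)-\ep_n)}$ and $b^{n(\beta_2(q)+(1+|q|)\ep_n)}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\bf Exact growth speed}]\label{exact}
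Let $(\ep_n)$ be regular with $\varphi(n)/\log n\to\infty$. With probability one,
for all $q\in\R$,
$$
\lim_{J\to\infty}\frac{\varphi(G_J^\iota(q))}{\log J}
=\limsup_{j\to\infty}\frac{\varphi(GS_j^\iota(q))}{\log j}=2v_\iota(q).
$$
\end{theorem}

\begin{theorem}[{\bf A single exponent}]\label{single}
Fix $q\in\R$.
\begin{enumerate}
\item With probability one, for $\mu_q$-almost every $t$,
$$
\limsup_{n\to\infty}\ \max_{\delta(w,t|n)\le N_n}
\frac{|\log_bm_\iota([w])+n\beta_\iota(q)|}{\sqrt{2n\log\log n}}
=\sqrt{\sigma_\iota^2(q)+v_\iota(q)} .
$$
\item If $v_\iota(q)>0$, $(\ep_n)$ is regular and
$\varphi(n)/\log\log n\to\infty$, then with probability one,
$\varphi(G^\iota_J(q))\sim2v_\iota(q)\log\big(J/G_J^\iota(q)\big)$ as $J\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\varphi(n)=c\log n$, part (2) gives $G_J=J^{2v/(2v+c)+o(1)}$. So the formula
of Theorem~\ref{exact} is false at this tolerance whenever $v>0$.
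\end{remark}

\begin{theorem}[{\bf Optimality of the tolerance}]\label{counter}
Suppose that $\varphi(n)/\log n\to0$. There is a measure $\mu$ satisfying
{\bf (P1)}--{\bf (P5)} such that, with probability one,
$\mu_q(E^\mu_{\tau'(q)})<1$ for a residual set of $q\in[1,2]$, even if $N_n=0$.
\end{theorem}

\begin{theorem}[{\bf Without (P5)}]\label{bare}
Assume only {\bf (P1)}--{\bf (P4)}, and that $\tau$ is $C^2$. Then
Theorem~\ref{unif} holds with $n\ep_n^4$ in place of $n\ep_n^2$. In particular,
if $1\ge\ep_n\ge n^{-1/8}(\log n)^{1/2+\eta}$ for large $n$, then almost surely
$GS_j^\iota(q)\le(\log j)^2$ for large $j$, locally uniformly in $q$.
\end{theorem}

\begin{remark}
We do not know whether Theorem~\ref{exact} holds without {\bf (P5)}, nor whether
$\tau''$ must be continuous.
\end{remark}

The theorems rest on three propositions. For a stationary $\nu$, let $\rho(g,L)$
be the supremum of $|\nu(uu')|$ over centered functions $u,u'$ of norm $1$ in
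$L^2(\nu)$ that depend on intervals $I<I'$, where $I$ and $I'$ are separated by at
least $g$ sites and lie in a common interval of length $L$. The supremum of the
empty set is $0$. Put $\rho_{k,r}=\rho(2^{k-r},2^k)$ for $r\le k$, and
$\rho_{k,r}=1$ for $r>k$.

\begin{proposition}\label{sum}
If $\nu$ is stationary and satisfies \eqref{qb}, then
$\sum_{k\ge0}\rho_{k,r}\le K(r+1)$ for all $r\ge0$, where $K$ depends only on $C$.
\end{proposition}

\begin{proposition}\label{press}
Let $\Phi$ be $D$-quasi-additive. On the space of quasi-additive functions, the
linear form $\ell(F)=\lim n^{-1}\gamma_n^\Phi(F_n)$ is well defined, and there is
a non-negative quadratic form $V$ such that
$$
\cP(\Phi+\theta F)=\cP(\Phi)+\theta\ell(F)+\tfrac12\theta^2V(F)+o(\theta^2)
\qquad(\theta\to0).
$$
If $F$ is $D$-quasi-additive and $|\theta|\le1$, then
$0\le\cP(\Phi+\theta F)-\cP(\Phi)-\theta\ell(F)\le K\theta^2$ with $K=K(D)$.
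\end{proposition}

\begin{proposition}\label{rep}
The function $\tau$ is twice differentiable, and for $|q|\le Q$, $|\theta|\le1$,
\begin{equation}\label{U}
\E M_n(q,\theta)\le Ke^{Kn\theta^2}.
\end{equation}
For fixed $q$ and fixed real numbers $c_1,\dots,c_s$,
\begin{equation}\label{R}
\log\E\prod_{k=1}^sM_n(q,c_k\theta)=\frac{n\theta^2}2
\Big(\sigma_\iota^2(q)\sum_kc_k^2+v_\iota(q)\big(\sum_kc_k\big)^2+o(1)\Big)+O(1).
\end{equation}
Here $o(1)$ does not depend on $n$ and tends to $0$ with $\theta$, and $O(1)$ is
uniform in $n$ and $|\theta|\le1$.
\end{proposition}

\section{Proofs of the propositions and of Theorem~\ref{reg}}\label{pp}

\subsection{Proof of Proposition~\ref{sum}}

We define a bounded non-decreasing function of the scale, and show that a
correlation at a given scale forces it to increase.

Work with pairs $(x,y)\in(X^{\mathbb Z})^2$ under $\nu\otimes\nu$, with expectation
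$\mathbf E$ and $L^2$ norm $\|\cdot\|$. This measure satisfies \eqref{qb} with
constant $C^2$. Consequently, centered functions $u,u'$ depending on intervals
$I<I'$ satisfy
\begin{equation}\label{doeblin}
|\mathbf E\,uu'|\le(1-C^{-2})\|u\|\,\|u'\| .
\end{equation}
Indeed, subtract $C^{-2}$ times the product of the marginals from the joint law,
and apply the Cauchy--Schwarz inequality to the remaining positive measure. (This
bound is known, see \cite[Section 3.2]{MPP}.)

\smallskip
$\bullet$ {\bf Probes.} Let $T_a$ exchange $x_i$ and $y_i$ for all $i>a$. On each
finite interval, $\nu\otimes\nu$ is within a factor $C^2$ of a $T_a$-invariant
product of four marginals. So $T_a$ changes it by a factor at most $C^4$. A
\emph{probe of length $n$} is a pair
$$
h=\sum_{a\in I}h_a,\qquad h^*=\sum_{a\in I}h_a\circ T_a,
$$
where $I$ is an interval of length $n$, the functions $h_a\ge0$ are in $L^2$ and
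depend only on the coordinates in $I$, and $\mathbf Eh>0$. Its \emph{gain} is
$\log(\mathbf Eh^*/\mathbf Eh)$, and its \emph{spread} is the larger of
$\|h/\mathbf Eh-1\|$ and $\|h^*/\mathbf Eh^*-1\|$. Let $\Gamma(n)$ be the supremum
of the gains of the probes of length $n$ and spread at most $1$. Then $\Gamma$ is
non-decreasing and $0\le\Gamma\le4\log C$.

The sum of $R=2^p$ consecutive disjoint translates of a probe of length $n$ is a
probe of length $Rn$ with the same gain. By \eqref{doeblin}, applied $p$ times,
its spread is at most $\eta=(1-\frac1{2C^2})^{p/2}$ times the original one. Fix
$p$ so that $\eta\le1/(128C^2)$.

\smallskip
$\bullet$ {\bf A recursive inequality.} We claim that if $R$ divides $g$ and
$L\ge g$, then
\begin{equation}\label{rec}
\rho(4g,L)\le20\Delta+\tfrac12\rho(g,L),\qquad\text{where }\Delta=\Gamma(RL)-\Gamma(g/R).
\end{equation}
Write $\rho=\rho(g,L)$. Let $u,u',I,I'$ be as in the definition of $\rho(4g,L)$.
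Let $\phi$ be one of $1+u^+$, $1+u^-$, and let $\psi$ be one of $1+u'^+$,
$1+u'^-$. Then $\phi,\psi\ge1$ and $\|\phi\|,\|\psi\|\le2$, so that
$A=\nu(\phi)\nu(\psi)$ and $B=\nu(\phi\psi)$ lie in $[1,4]$.

Fix $\epsilon>0$. By summing translates, we obtain a probe $(h,h^*)$ of length $g$,
of spread at most $\eta$ and of gain at least $\Gamma(g/R)-\epsilon$. Place it
between $I$ and $I'$, leaving at least $g$ sites on each side. Let $\tilde h$ be
$h/\mathbf Eh$ or $h^*/\mathbf Eh^*$, and let $\tilde\psi$ be $\psi(x)$ or
$\psi(y)$. With $\phi=\phi(x)$ and $h_0=\tilde h-1$,
$$
\mathbf E[\phi\tilde\psi h_0]=\Cov(\phi,\tilde\psi h_0)+\nu(\phi)\Cov(\tilde\psi,h_0).
$$
In each covariance the first function depends on only one of $x,y$. Integrating
out the other one, we may apply the definition of $\rho$. Also
$\|\tilde\psi h_0\|\le C\|\psi\|\eta$ by \eqref{qb}. Therefore
\begin{equation}\label{err}
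\big|\mathbf E[\phi\tilde\psi\tilde h]-\mathbf E[\phi\tilde\psi]\big|
\le4(C+1)\eta\rho\le\rho/16 .
\end{equation}
Furthermore $\mathbf E[\phi\tilde\psi\tilde h]\ge1$, and
$\|\phi\tilde\psi\tilde h\|\le C^2\|\phi\|\|\psi\|\|\tilde h\|\le6C^2$.

Multiply each $h_a$ by $\phi(x)\psi(x)$. Since $a$ lies between $I$ and $I'$, this
gives the probe
$$
\big(\phi(x)\psi(x)\,h,\ \phi(x)\psi(y)\,h^*\big).
$$
It has length at most $L$ and spread at most $6C^2$. The sum of $R$ translates of
it has spread at most $1$, so its gain is at most $\Gamma(RL)$. By \eqref{err},
$$
\log\frac{A+e}{B+e'}\le\Delta+\epsilon,\qquad\text{where }|e|,|e'|\le\rho/16
\text{ and }A+e,\ B+e'\in[1,5].
$$
Letting $\epsilon\to0$, we get $A-B\le5\Delta+\rho/8$. Multiplying by
$\phi(x)\psi(y)$ instead gives the same bound for $B-A$. As $\nu(uu')$ is a signed
sum of the four differences $B-A$, \eqref{rec} follows.

\smallskip
$\bullet$ {\bf Summation.} Fix $k_1$ and let $S_r=\sum_{k\le k_1}\rho_{k,r}$. For
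$k\ge r+p+2$, \eqref{rec} gives
$$
\rho_{k,r}\le20\big(\Gamma(2^{k+p})-\Gamma(2^{k-r-p-2})\big)+\tfrac12\rho_{k,r+2}.
$$
Bound the other terms by $1$. The sum over $k$ telescopes, so
$$
S_r\le r+p+2+80(r+2p+2)\log C+\tfrac12S_{r+2}.
$$
Since $S_r\le k_1+1$ for all $r$, iteration gives $S_r\le K(r+1)$, with $K$
independent of $k_1$. \qed

\subsection{Proof of Proposition~\ref{press}}

Let $\nu$ be given by Lemma~\ref{gibbs}, and enlarge $D$ so that $F$ is
$D$-quasi-additive. Set $\ell(F)=\lim\nu(F_n)/n$. Subtracting $n\ell(F)$ from
$F_n$ and enlarging $D$ again, we may assume that $|\nu(F_n)|\le D$.

\smallskip
$\bullet$ {\bf The variance.} Let $s_k$ be the standard deviation of $F_{2^k}$
under $\nu$, and let $a_k=2^{-k/2}s_k$. Put $U=F_{(-2^k,0]}$ and $U'=F_{(0,2^k]}$.
Up to an error at most $(k+1)D$, $U'$ equals $\sum_{i<k}F_{(2^i,2^{i+1}]}$. Hence
$$
|\Cov(U,U')|\le s_k\Big(\sum_{i<k}\rho_{k+1,k+1-i}\,s_i+(k+1)D\Big).
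$$
The standard deviation of $U+U'$ is within $D$ of $s_{k+1}$, and its square is
$2s_k^2+2\Cov(U,U')$. It follows that
$$
|a_{k+1}-a_k|\le\epsilon_k\max_{i\le k}a_i+(k+2)D2^{-k/2},\qquad
\epsilon_k=\sum_{r=2}^{k+1}2^{(1-r)/2}\rho_{k+1,r}.
$$
Proposition~\ref{sum} gives $\sum_k\epsilon_k\le K$. So $a_k\le K$, and $a_k$
converges. The limit $V(F)=\lim a_k^2$ is a non-negative quadratic form in $F$.
Splitting $n$ into powers of $2$ gives $\Var_\nu F_n\le Kn$ for all $n$. As
$\gamma_n^\Phi\le K\nu_{(0,n]}$, we also get $\ell(F)=\lim n^{-1}\gamma_n^\Phi(F_n)$.

\smallskip
$\bullet$ {\bf Exponential moments.} The second derivative of
$\log\nu(e^{\theta F_n})$ is the variance of $F_n$ under the tilted measure. For
$|\theta|\le1$, this measure is at most $K$ times the marginal of the stationary
measure attached to $\Phi+\theta F$. The first step, applied to the latter, bounds
the variance by $Kn$. Thus
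\begin{equation}\label{subg}
-D|\theta|\le\log\nu(e^{\theta F_n})\le D|\theta|+Kn\theta^2 .
\end{equation}
The last assertion of the proposition follows, because
\begin{equation}\label{fin}
\big|\log\nu(e^{\theta F_n})-n\big(\cP(\Phi+\theta F)-\cP(\Phi)\big)\big|\le K
\qquad(|\theta|\le1).
\end{equation}

$\bullet$ {\bf The expansion.} Let
$\Lambda_k(z)=\log\nu(\exp(z2^{-k/2}F_{2^k}))$. By \eqref{subg}, each exponential
moment of $F_n/\sqrt n$ is bounded above and below, uniformly in $n$. Fix $z$ and
$r$, and let $U''=F_{(2^{k-r},2^k]}$. Replace $F_{(-2^k,2^k]}$ by $U+U''$ in
$\Lambda_{k+1}(z)$, and replace $U'$ by $U''$ in $\Lambda_k(z/\sqrt2)$. After
normalization the variables change by $O(2^{-r/2})$ in $L^2$. By the
Cauchy--Schwarz inequality, so do the exponential moments. The exponentials of the
normalized $U$ and $U''$ have covariance $O(\rho_{k+1,r+1})$, which tends to $0$
as $k\to\infty$. Since $r$ is arbitrary,
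$\Lambda_{k+1}(z)-2\Lambda_k(z/\sqrt2)\to0$. Hence, for every fixed $i$,
$$
\Lambda_{k+i}(z)-2^i\Lambda_k(2^{-i/2}z)\to0\qquad(k\to\infty).
$$
For $|z'|\le1$, Taylor's formula gives
$\Lambda_k(z')=O(2^{-k/2})+a_k^2z'^2/2+O(|z'|^3)$. Letting $k\to\infty$ and then
$i\to\infty$, we obtain $\Lambda_k(z)\to V(F)z^2/2$. By convexity the convergence
is locally uniform.

Fix $B\ge1$. For small $\theta$, choose $k$ with $B\le|\theta|2^{k/2}<2B$. Then
\eqref{fin} with $n=2^k$ gives
$$
\big|\cP(\Phi+\theta F)-\cP(\Phi)-\tfrac12\theta^2V(F)\big|\le(K+o(1))\,\theta^2/B^2 .
$$
As $B$ is arbitrary, the proof is complete. \qed

\subsection{Proof of Proposition~\ref{rep} and Theorem~\ref{reg}}

Take as letters the tuples $(\omega_i,w_i^1,\dots,w_i^s)$, and let $\lambda$ be the
law of $\omega_1$ times the uniform measure on $\cA^s$. Put
$\Phi_n=\sum_k\log\pi_{q,n}(w^k)$. Under $\gamma_n^\Phi$ the environment has law
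$\PP$, and given the environment the words $w^k$ are independent with law
$\pi_{q,n}$.

\smallskip
$\bullet$ {\bf The first order.} Take $s=1$. We have
$\pi_{q,n}(e^{\theta f_n})=Z_n(q-\theta/\log b)/Z_n(q)$, and by Jensen's inequality
$$
\theta\,\E\pi_{q,n}(f_n)\le\E\log\pi_{q,n}(e^{\theta f_n})\le\log\E\pi_{q,n}(e^{\theta f_n}).
$$
Proposition~\ref{press} then gives, for $|q|\le Q$ and $|\theta|\le1$,
\begin{equation}\label{Theta}
0\le\Theta(\theta):=(\log b)\big(\tau(q)-\tau(q-\theta/\log b)\big)-\theta\ell(f)\le K\theta^2 .
\end{equation}
So $\tau'(q)$ exists and equals $\ell(f)$, and $\tau'$ is locally Lipschitz. By
linearity, $\ell(F^2)=\beta_2(q)$. This number is positive, since the remark after
\eqref{comp} gives $F_n^2\ge n/K-K$. Proposition~\ref{press} now yields \eqref{U}.

\smallskip
$\bullet$ {\bf The second order.} Apply Proposition~\ref{press} to
$\sum_kc_k\bF_n(w^k)$. We obtain \eqref{R} with some non-negative quadratic form in
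$(c_1,\dots,c_s)$. The left side of \eqref{R} shows that this form is symmetric in
the $c_k$, and that for $c_s=0$ it reduces to the form with $s-1$ variables. It
therefore equals $\sigma^2\sum c_k^2+v(\sum c_k)^2$, with $\sigma^2$ and $v$
independent of $s$. Non-negativity for all $s$ gives $\sigma^2\ge0$ and $v\ge0$.
Comparing $c=(1,1)$ with $c=(1)$ shows that $v$ is the limit in \eqref{defv}. By
\eqref{U}, $\sigma^2+v$ is locally bounded. Taking $c=(1,-1)$ cancels the terms of
$\bF$ that depend only on $\omega$, so the values of $\sigma^2$ for $\iota=2$ and
$\iota=1$ differ by the factor $q^2$.

\smallskip
$\bullet$ {\bf Identification of $\sigma^2$ for $\iota=1$.} Fix $s$ and put
$$
H_n=\log M_n(q,\theta)+s\log M_n(q,-\theta/s),\qquad c=\sigma^2(1+1/s)/2 .
$$
By Jensen's inequality $H_n\ge0$. It is $K$-quasi-additive in $\omega$, and
$$
\E H_n=n\big(\Theta(\theta)+s\Theta(-\theta/s)\big)+O(1).
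$$
Fix an integer $B\ge1$, let $n=B\lceil B/\theta^2\rceil$, and let $\theta$ be small,
so that $n\theta^2$ is close to $B^2$. The constants below do not depend on $B$. By
\eqref{R}, $\log\E e^{uH_n}=ucB^2+O(1)$ for $u=1,2$. Jensen's inequality gives
$\E H_n\le cB^2+K$, and the Paley--Zygmund inequality gives
$\PP(H_n\ge cB^2-K)\ge1/K$.

Up to an error $KB$, $H_n$ is a sum of $B$ independent copies of $H_{n/B}$. Since
$H_{n/B}\ge0$ and $\E e^{H_{n/B}}\le Ke^{KB}$, we have $\E H_{n/B}^2\le KB^2$. Hence
$\Var H_n\le KB^3$, and Chebyshev's inequality forces $\E H_n\ge cB^2-KB^{3/2}$. As
$B$ is arbitrary,
$$
\Theta(\theta)+s\Theta(-\theta/s)=(c+o(1))\theta^2\qquad(\theta\to0).
$$
By \eqref{Theta}, $0\le s\Theta(-\theta/s)\le K\theta^2/s$, with $K$ independent of
$s$. Letting $s\to\infty$ gives $\Theta(\theta)=\sigma^2\theta^2/2+o(\theta^2)$. The
function $\Theta$ is convex. Bounding $\Theta'(\theta)$ by the difference quotients
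between $\theta$ and $(1\pm\epsilon)\theta$, we get
$\Theta'(\theta)=\sigma^2\theta+o(\theta)$. Thus $\tau''(q)$ exists and equals
$-\sigma^2\log b$. \qed

\section{Proofs of Theorems \ref{unif} to \ref{bare}}\label{pt}

We start with three lemmas. The first shows that neighbors are harmless.

\begin{lemma}\label{nb}
For large $n$, all $j$ and all $|q|\le Q$, outside a set of $t$ of
$\mu_q^{(j)}$-measure at most $2e^{-\sqrt n/K}$, every neighbor $w$ of $t|n$
satisfies
$$
\big|\log_bm_\iota^{(j)}([w])+n\beta_\iota(q)\big|\le\big|\bF_n^{(j)}(t|n)\big|+K\sqrt n .
$$
\end{lemma}

\begin{proof}
Let $k=\lceil\log_b(1+N_n)\rceil$ and $l=\lceil\sqrt n\rceil$. The prefixes of
length $n-k$ of $w$ and $t$ are at distance at most $1$. Unless
$t_{n-k-l+1},\dots,t_{n-k}$ are all equal to $0$ or all equal to $b-1$, the words
$w$ and $t|n$ therefore share their first $n-k-l$ letters. In that case
quasi-additivity and \eqref{comp} give the inequality. The exceptional set has
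measure at most $2(1-K^{-1})^l$.
\end{proof}

The second lemma turns estimates for each $q$ into statements that hold for all
$q$ on a single event.

\begin{lemma}\label{all}
With probability one, the following hold for all integers $Q,s\ge1$ and all
rational $\eta>0$.
\begin{enumerate}
\item[(a)] There is $W<\infty$ such that for all $j\ge0$, $n\ge1$, $|q|\le Q$ and
$|\theta|\le1$,
$$
M_n^{(j)}(q,\theta)^s\le W(j+1)^{1+\eta}n^4\,\E M_n(q,\theta)^s .
$$
\item[(b)] For $n$ large enough and all $|q|\le Q$, $|\theta|\le1$, $y\in\R$: if
$p=\PP(\log M_n(q,\theta)\le y)$ is positive, then
$\log M_n^{(j)}(q,\theta)\le y+K$ for some $j\le n^2/p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\log M_n^{(j)}$ is bounded by $Kn$ and is $Kn$-Lipschitz in
$(q,\theta)$. Up to changing the constants, we may thus restrict $(q,\theta)$ to a
grid of mesh $1/n$, and $y$ to the integers in $[-Kn,Kn]$. For (a), sum the ratios
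$(M_n^{(j)})^s/\E M_n^s$ over the $O(n^2)$ grid points, and then over $j$ and $n$
with weights $(j+1)^{-1-\eta}n^{-4}$. The total has finite expectation. For (b),
the variables $M_n^{(j)}$ with $j=0,n,2n,\dots$ are independent. The probability
that the first $\lceil n/p\rceil$ of them all exceed $e^y$ is at most $e^{-n}$.
There are $O(n^3)$ triples $(q,\theta,y)$, so the Borel--Cantelli lemma applies.
\end{proof}

The third lemma produces environments in which the growth speed is large.

\begin{lemma}\label{low}
Fix $q$ and $0<v'<v=v_\iota(q)$. Suppose that $\ep_n\to0$ and $\varphi(n)\to\infty$.
There is $c>0$ such that, for large $n$,
$$
\PP\big(\log M_n(q,-c\ep_n)\le-(c+c^2)\varphi(n)\big)\ge e^{-\varphi(n)/(2v')}.
$$
Moreover, for large $n$, the inequality
$\log M_n^{(j)}(q,-c\ep_n)\le-(c+c^2)\varphi(n)+K$ implies $GS_j^\iota(q)>n$.
\end{lemma}

\begin{proof}
Let $\kappa=1+(\sigma^2+v)/2$, let $s$ be a large integer, and put
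$c=(sv-\kappa-1)^{-1}$, $\theta=c\ep_n$ and $\Delta=n\theta^2=c^2\varphi(n)$. Write
$A=\log M_n(q,\theta)$ and $B=\log M_n(q,-\theta)$. Let $\mathbb Q$ be the
probability proportional to $e^{sA}\,\PP$. By \eqref{R},
$$
\log\mathbb Q(e^A)=\Delta(sv+\kappa-1+o(1)),\qquad
\log\mathbb Q(e^B)=\Delta(-sv+\kappa-1+o(1)).
$$
By Markov's inequality, the event
$\{A\le\Delta(sv+\kappa),\ B\le\Delta(\kappa-sv)\}$ has $\mathbb Q$-probability at
least $1/2$ for large $n$. Its $\PP$-probability is then at least
$$
\tfrac12e^{-s\Delta(sv+\kappa)}\,\E e^{sA}\ge
\exp\big(-c^2(s^2v/2+s\kappa+1)\varphi(n)\big).
$$
The coefficient of $\varphi(n)$ tends to $-1/(2v)$ as $s\to\infty$, and
$\Delta(\kappa-sv)=-(c+c^2)\varphi(n)$. This proves the first assertion.

For the second, \eqref{comp} shows that the $\mu_q^{(j)}$-measure of
$E^{m_\iota^{(j)}}_{\beta_\iota(q),n}$ is at most
$$
K\pi_{q,n}^{(j)}\big(\bF_n^{(j)}\le n\ep_n+K\big)\le
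Ke^{c\varphi(n)}M_n^{(j)}(q,-\theta)\le Ke^{-c^2\varphi(n)}<1/2 .\qedhere
$$
\end{proof}

\subsection{Proof of Theorem~\ref{unif}}

Let $\ep_n'=\ep_n/(2+2Q)$. Use Lemma~\ref{all}(a) with $s=\eta=1$, and \eqref{U}
with $\theta=\pm\ep_n'/(2K)$. Markov's inequality gives
$$
\pi_{q,n}^{(j)}\big(|\bF_n^{(j)}|>n\ep_n'\big)\le KW(j+1)^2n^4e^{-n\ep_n^2/K}.
$$
If $C_Q$ is large enough, it follows that
\begin{equation}\label{tail}
\pi_{q,n}^{(j)}\big(|\bF_n^{(j)}|>n\ep_n'\big)\le KW(n+j)^{-2}
\qquad(n\ge\mathcal S_j,\ |q|\le Q).
\end{equation}
We have $n\ep_n'+K\sqrt n\le n\ep_n$ for large $n$, and $\mathcal S_j$ is finite and
tends to infinity. Summing \eqref{tail} and the bound of Lemma~\ref{nb} over $n$
proves (1) and (2).

For (3), let $\mathcal G$ be the set of words for which
$|\bF_n^{(j)}|\le n\ep_n'$ holds for both values of $\iota$. For large $j$ it has
$\pi_{q,n}^{(j)}$-mass at least $1/2$. Each of its words is among those counted,
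and has mass at most $b^{-n(\beta_2-\ep_n/2)}$. This gives the lower bound. Next,
fix $w_0\in\mathcal G$ and use the identity
$F^2(w)-F^2(w_0)=q(f(w)-f(w_0))$. Every counted word $w$ satisfies
$(F_n^2)^{(j)}(w)\le n\beta_2+(|q|+\frac12)n\ep_n+K$. It therefore has mass at least
$b^{-n(\beta_2+(1+|q|)\ep_n)}$, which gives the upper bound. \qed

\subsection{Proof of Theorem~\ref{exact}}

Fix $\omega$ in the event of Lemma~\ref{all}. Then fix any $q$, and write
$v=v_\iota(q)$.

\smallskip
$\bullet$ {\bf Upper bound.} Let $v<\tilde v<v''$. Choose $s$ with
$v+\sigma^2/s<\tilde v$. By \eqref{R}, for small $\theta$ and all $n$,
\begin{equation}\label{smom}
\E M_n(q,\theta)^s\le K\exp(ns^2\theta^2\tilde v/2).
\end{equation}
Choose a rational $\eta\in(0,1)$ so small that
$$
c:=\frac{(1-\eta)^2}{2\tilde v}-\frac{1+\eta}{2v''}>0 .
$$
Let $x=(1-\eta)n\ep_n$ and $\theta=\pm x/(sn\tilde v)$. For large $n$, Markov's
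inequality and Lemma~\ref{all}(a) give
$$
\pi_{q,n}^{(j)}\big(|\bF_n^{(j)}|>x\big)^s\le
KW(j+1)^{1+\eta}n^4\exp\big(-(1-\eta)^2\varphi(n)/(2\tilde v)\big).
$$
Let $p_J$ be the least $n$ with $\varphi(n)\ge2v''\log(J+1)$. For large $J$,
$j\le J$ and $n\ge p_J$, the right side is at most $KWn^4e^{-c\varphi(n)}$. Its
$s$-th root is summable in $n$, because $\varphi(n)/\log n\to\infty$. Together with
Lemma~\ref{nb}, this shows that $G_J\le p_J$ for large $J$. By regularity,
$\varphi(n+1)\sim\varphi(n)$, so $\varphi(p_J)\sim2v''\log J$.

\smallskip
$\bullet$ {\bf Lower bound.} We may assume $v>0$. Let $0<v'<v$. By
Lemmas~\ref{low} and \ref{all}(b), for every large $n$ there is
$j\le n^2e^{\varphi(n)/(2v')}$ with $GS_j>n$. Given $J$, take the largest $n$ with
$n^2e^{\varphi(n)/(2v')}\le J$. Then
$$
\varphi(G_J)\ge\varphi(n+1)\ge(2v'-o(1))\log J .
$$

This proves the limit. The $\limsup$ has the same value, because $GS_j\le G_j$ and
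$G_J=GS_j$ for some $j\le J$, which tends to infinity with $J$ when $v>0$. \qed

\subsection{Proof of Theorem~\ref{single}}

{\bf 1.} By \eqref{comp}, all choices of $\mu_q$ are equivalent, so we may take one
that is measurable in $\omega$. Let $\mathbf P=\PP(d\omega)\mu_q(dt)$. Under
$\mathbf P$, the law of $(\omega_i,t_i)_{i\le n}$ is within a factor $K$ of
$\gamma_n=\PP(d\omega)\pi_{q,n}(dw)$. By Lemma~\ref{nb} and the Borel--Cantelli
lemma, it suffices to show that $\limsup|\bF_n|/x_n=\Sigma$ almost surely, where
$x_n=\sqrt{2n\log\log n}$ and $\Sigma^2=\sigma^2+v$.

Let $\Sigma<\Sigma'<a$. Apply Lemma~\ref{max} to $\Psi=\pm\theta\bF$ with
$\theta=ax_n/(n\Sigma'^2)$. By \eqref{R},
$$
\mathbf P\big(\max_{i\le n}|\bF_i|>ax_n\big)\le K(\log n)^{-a^2/\Sigma'^2}.
$$
This is summable along every geometric sequence, so the $\limsup$ is at most
$\Sigma$.

Now let $0<a<\Sigma$. We use the following case of the G\"artner--Ellis theorem
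\cite[Theorem 2.3.6]{DZ}: if $r_n\to\infty$ and
$r_n^{-1}\log\E e^{zr_nY_n}\to\Sigma^2z^2/2$ for all real $z$, then
$r_n^{-1}\log\PP(Y_n>a)\to-a^2/(2\Sigma^2)$. By \eqref{R}, it applies under
$\gamma_n$ to $Y_n=\bF_n/x_n$ with $r_n=x_n^2/n$. Thus
$\gamma_n(\bF_n>ax_n)=(\log n)^{-a^2/\Sigma^2+o(1)}$. Fix an integer $R\ge2$, and
let $I_k=(R^{k-1},R^k]$. Given the coordinates up to $R^{k-1}$, the event
$\bF_{I_k}>ax_{|I_k|}$ has probability at least $k^{-a^2/\Sigma^2+o(1)}$. By
L\'evy's conditional Borel--Cantelli lemma, it occurs infinitely often. The
$\limsup$ is therefore at least $a\sqrt{1-1/R}-\Sigma/\sqrt R$. Let $R\to\infty$
and $a\to\Sigma$.

\medskip
{\bf 2.} Let $0<v'<v<v''$. We show that almost surely, for all large $p$,
\begin{enumerate}
\item[(i)] $GS_j>p$ for some $j\le pe^{\varphi(p)/(2v')}$;
\item[(ii)] $GS_j\le p$ for all $j\le pe^{\varphi(p)/(2v'')}$.
\end{enumerate}
Applying (i) to $p=G_J$ and (ii) to $p=G_J-1$ then gives the result.

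For (i), use Lemma~\ref{low} with a parameter in $(v',v)$ on
$\lfloor e^{\varphi(p)/(2v')}\rfloor$ consecutive blocks of length $p$. The
probability that all of them fail is at most $\exp(-e^{\varphi(p)/K})$, which is
summable.

For (ii), take $\tilde v\in(v,v'')$ and $s$ as in \eqref{smom}. Lemma~\ref{max} in
a frozen environment gives, for $0<\theta\le1$,
$$
\pi_{q,m}\big(\max_{i\le m}\pm\bF_i>x\big)\le Ke^{-\theta x}\max_{i\le m}M_i(q,\pm\theta).
$$
Apply the same lemma under $\PP$ to $\Psi_i=s\log M_i(q,\pm\theta)$, with
$\theta=x/(sm\tilde v)$. When $x/m$ is small, we get for $0<\zeta<1$
\begin{equation}\label{maxq}
\PP\Big(\pi_{q,m}\big(\max_{i\le m}|\bF_i|>x\big)>\zeta\Big)\le
K\zeta^{-s}e^{-x^2/(2m\tilde v)}.
\end{equation}
Let $\eta$ be small, and put $n_k=\lceil(1+\eta)^k\rceil$,
$d_k=\lceil\eta n_k\rceil$ and $y_k=n_k\ep_{n_k}$. Use \eqref{maxq} with
$\zeta=k^{-2}$, for the two pairs
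$$
(m,x)=\big(d_k+n_{k+1},\,(1-2\eta^{1/4})y_k\big)\quad\text{and}\quad
(m,x)=\big(d_k,\,\eta^{1/4}y_k\big),
$$
and for the environments shifted by each multiple $a$ of $d_k$ up to
$n_{k+1}e^{\varphi(n_{k+1})/(2v'')}$. There are at most
$Ke^{(1+2\eta)\varphi(n_k)/(2v'')}$ such $a$. If $\eta$ is small enough, the total
probability is at most $Kk^{2s}e^{-\varphi(n_k)/K}$. This is summable in $k$, so
almost surely none of these events occurs for large $k$.

Let $a\le j<a+d_k$ and $n_k\le n<n_{k+1}$. Then
$\bF_{(j,j+n]}=\bF_{(a,j+n]}-\bF_{(a,j]}+O(1)$ and $n\ep_n\ge y_k$. By
\eqref{comp}, outside a set of $\mu_q^{(j)}$-measure $Kk^{-2}$, we thus have
$$
|\bF_n^{(j)}|\le(1-\eta^{1/4})n\ep_n+K\qquad\text{for all }n\in[n_k,n_{k+1}).
$$
If $j\le pe^{\varphi(p)/(2v'')}$, this applies to every $k$ with $n_{k+1}>p$.
Summing over these $k$ and using Lemma~\ref{nb} proves (ii). \qed

\subsection{Proof of Theorem~\ref{counter}}

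We take $b=2$. The construction depends on large integers $L_k\ge k$, chosen below.

\smallskip
$\bullet$ {\bf The measure.} Independently, each site receives a type $k\ge1$ with
probability $2^{-k}$, and a sequence $(\xi_r)_{r\ge1}$ of independent fair signs. A
site of type $k$ is flagged with probability $1/L_k$. Let $a<a'$ be consecutive
flagged sites of type $k$, and let $B$ be the set of sites of type $k$ in $(a,a']$.
We call $B$ a \emph{$k$-group} if $L_k\le|B|\le2L_k$, and we write $\xi_{B,r}$ for
the signs at $a'$. Distinct groups are disjoint. With $p_r=rL_k^{-1/4}$ and
$S_B=\sum_{i\in B}w_i$, let
$$
u_B(w)=\sum_{r\ge1}\xi_{B,r}\,\mathbf 1\big\{0\le S_B-|B|p_r\le L_k^{2/3}\big\}.
$$
At most one term is non-zero. Define
$$
\mathcal E_n(w)=\sum_{i\le n}w_i+\sum_k2^{-k}\sum_Bu_B(w),
$$
where $B$ runs over the $k$-groups with $1\le a<a'\le n$. A cut separates the two
flags of at most one group of each type, so $\mathcal E$ is quasi-additive. Let
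$\mu_n([w])$ be proportional to $2^{-\mathcal E_n(w)}$. Let $\mu$ be the product
measure, over the groups and the remaining sites, defined by the same weights. Then
{\bf (P1)}--{\bf (P5)} hold.

Under $\pi_{q,n}$ the groups and the remaining letters are independent. The law of
$S_B$ is the binomial law with parameter $p(q)=1/(1+2^q)$, reweighted by
$2^{-q2^{-k}u_B}$.

\smallskip
$\bullet$ {\bf One scale.} Fix $k$, write $L=L_k$, and let
$n=n_k=2^kL\lfloor\frac1{10}\log L\rfloor$. The estimates below are for
$L\to\infty$. Their constants depend on $k$ but not on the other $L_{k'}$. The
number of flags of type $k$ in $[1,n]$ has mean $\lfloor\frac1{10}\log L\rfloor$,
and two consecutive flags delimit a group with probability tending to
$e^{-1}-e^{-2}$. So with probability tending to $1$, the number $\mathcal M$ of
$k$-groups occurring in $\mathcal E_n$ lies between $\frac1{100}\log L$ and
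$\frac1{10}\log L$. Assume this, and condition on the whole environment except the
signs of these groups. Then
$$
f_n=S+Y+O(\mathcal M),\qquad S=\sum_BS_B,
$$
where the sum is over these groups and $Y$ is a function of the other letters.
Under $\pi_{q,n}$, $Y$ is independent of $S$, and its law does not depend on the
unrevealed signs.

Let $q_r\in[1,2]$ satisfy $p(q_r)=p_r$, and work under $\pi_{q_r,n}$. By
Hoeffding's inequality, $|S_B-|B|p_r|\le L^{2/3}$ outside an event of probability
$O(e^{-L^{1/3}})$. When this inequality holds,
$u_B=\xi_{B,r}\mathbf 1\{S_B\ge|B|p_r\}$. Under the binomial law,
$(S_B-|B|p_r)^+$ has mean of order $\sqrt L$. It follows that
$-\xi_{B,r}(S_B-|B|p_r)$ has mean at least $c\sqrt L$ and variance $O(L)$, for some
$c>0$, whatever the other signs are. If $\xi_{B,r}=\xi$ for all $\mathcal M$
groups, Chebyshev's inequality shows that with probability $1-o(1)$,
$$
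-\xi\Big(S-p_r\sum_B|B|\Big)\ge\tfrac12c\,\mathcal M\sqrt L .
$$
One of the events $Y\le n\tau'(q_r)-p_r\sum|B|$ and $Y\ge n\tau'(q_r)-p_r\sum|B|$
has probability at least $1/2$. Choose $\xi=1$ if the first does, and $\xi=-1$
otherwise. Since $n\ep_n+\sqrt n=o(\sqrt{n\log n})=o(\mathcal M\sqrt L)$, this
pattern of signs forces $q_r$ to lie in
$$
O_k=\Big\{q\in[1,2]:\ \pi_{q,n}\big(|f_n-n\tau'(q)|>n\ep_n+\sqrt n\big)>1/3\Big\}.
$$
The pattern has conditional probability $2^{-\mathcal M}\ge L^{-1/10}$, and the
patterns for different $r$ are independent. Every subinterval of $[1,2]$ of length
$1/k$ contains at least $L^{1/4}/K$ points $q_r$. We may therefore choose $L_k$ so
large that, with probability at least $1-2^{-k}$, $O_k$ meets each of the $k$
intervals $[1+\frac{i-1}k,1+\frac ik]$.

\smallskip
$\bullet$ {\bf Conclusion.} The sets $O_k$ are open in $[1,2]$, because $\tau'$ is
continuous. By the Borel--Cantelli lemma and Baire's theorem, $\limsup_kO_k$ is
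almost surely residual. For $q$ in this set, \eqref{comp} gives
$$
\mu_q\big\{t:\ |\log_2\mu([t|n])+n\tau'(q)|>n\ep_n\big\}\ge1/K
$$
for infinitely many $n$. Hence $\mu_q(E^\mu_{\tau'(q)})<1$. \qed

\subsection{Proof of Theorem~\ref{bare}}

We now define $f_n^{(j)}$ as $-\log_b\mu^{(j)}([w])$, and $Z_n^{(j)}$,
$\pi^{(j)}_{q,n}$, $M_n^{(j)}$ accordingly. By {\bf (P1)}, for $v\in\cA^n$, the ratio
of $\mu^{(j)}([vw])$ to $\mu^{(j)}([v])\mu^{(j+n)}([w])$ is bounded above and below.
So \eqref{comp} and Lemma~\ref{nb} remain valid.

Let $Y_n=\log_bZ_n(q)$. By {\bf (P1)}, {\bf (P3)} and {\bf (P4)}, $Y_{n+k}$ is within
$K$ of a sum of two independent variables. The first is within $K$ of $Y_n$, and the
second has the law of $Y_k$. This has three consequences. First,
$\E Y_n=ny(q)+O(1)$ for some $y(q)$. Second, the standard deviations satisfy
$s(Y_{2n})\le\sqrt2\,s(Y_n)+K$, so $\Var Y_m\le Km$ when $m$ is a power of $2$.
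Third, $\log\E e^{zY_n}$ is additive in $n$ up to an error $K|z|$.

For $0<|z|\le1$, let $m$ be the power of $2$ in $[1/|z|,2/|z|)$. Since
$|zY_m|\le K$, we have $\log\E e^{zY_m}\le z\E Y_m+Kmz^2$. The third consequence
then gives
$$
\log\E e^{z(Y_n-ny(q))}\le Knz^2+K\qquad(n\ge1).
$$
Apply Markov's inequality on a grid of mesh $1/n$ in $q$, and then the
Borel--Cantelli lemma. We obtain $y=-\tau$ and, almost surely,
$$
\big|\log_bZ_n^{(j)}(q)+n\tau(q)\big|\le K\sqrt{n\log(n+j)}
$$
for $n+j$ large, locally uniformly in $q$. Since $\tau$ is $C^2$, it follows that
$$
\log M_n^{(j)}(q,\theta)\le Kn\theta^2+K\sqrt{n\log(n+j)}\qquad(|q|\le Q,\ |\theta|\le1)
$$
for both values of $\iota$. Take $\theta=\pm\ep_n'/(2K)$. If
$n\ep_n^4\ge C_Q\log(n+j)$ with $C_Q$ large, Markov's inequality gives the bound
\eqref{tail}. The rest of the proof of Theorem~\ref{unif} is unchanged. Finally,
for the stated tolerance, $n\ep_n^4\ge\sqrt n(\log n)^2\ge C_Q\log(n+j)$ when $j$
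is large and $n\ge\lfloor(\log j)^2\rfloor$. \qed

\begin{thebibliography}{99}

\bibitem{BS1} J. Barral and S. Seuret, \emph{Inside singularity sets of random
Gibbs measures}, J. Stat. Phys. 120 (2005), 1101--1124; arXiv:math/0503420.

\bibitem{BS2} J. Barral and S. Seuret, \emph{Renewal of singularity sets of random
self-similar measures}, Adv. in Appl. Probab. 39 (2007), 162--188.

\bibitem{BH} I. Bhouri and Y. Heurteaux, \emph{Measures and the law of the iterated
logarithm}, arXiv:1004.1501.

\bibitem{CCCR} S. Cantrell, P. D. Carrasco, E. Corso and F. Rodriguez Hertz,
\emph{The moduli space of quasimorphisms on subshifts and its pressure geometry},
arXiv:2610.26778.

\bibitem{CR} P. D. Carrasco and F. Rodriguez Hertz, \emph{Thermodynamic formalism
for quasimorphisms: bounded cohomology and statistics}, preprint.

\bibitem{CsR} M. Cs\"org\H o and P. R\'ev\'esz, \emph{How big are the increments of
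a Wiener process?}, Ann. Probab. 7 (1979), 731--737.

\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and
Applications}, 2nd ed., Springer, 1998.

\bibitem{ER} P. Erd\H os and A. R\'enyi, \emph{On a new law of large numbers},
J. Analyse Math. 23 (1970), 103--111.

\bibitem{HR} D. L. Hanson and R. P. Russo, \emph{Some results on increments of the
Wiener process with applications to lag sums of i.i.d.\ random variables},
Ann. Probab. 11 (1983), 609--623.

\bibitem{HS} O. Hella and M. Stenlund, \emph{Quenched normal approximation for
random sequences of transformations}, arXiv:1810.10760.

\bibitem{He} Y. Heurteaux, \emph{Estimations de la dimension inf\'erieure et de la
dimension sup\'erieure des mesures}, Ann. Inst. H. Poincar\'e Probab. Statist. 34
(1998), 309--338.

\bibitem{Ib} I. A. Ibragimov, \emph{A note on the central limit theorem for
dependent random variables}, Theory Probab. Appl. 20 (1975), 135--141.

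\bibitem{MPP} F. Merlev\`ede, M. Peligrad and C. Peligrad, \emph{On the local limit
theorems for psi-mixing Markov chains}, arXiv:2006.13361.

\end{thebibliography}

\end{document}
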